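\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\title[Optimal hypocoercivity in Phi-entropy]{Optimal Rates and a Logarithmic Sobolev Criterion for Hypocoercivity in Phi-entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the linear relaxation Boltzmann equation in Boltzmann entropy and in $\Phi$-entropies, assuming only that the initial entropy is finite. On the torus we find the optimal exponential rate, for every collision frequency and every convex $\Phi$ which is quadratic near its minimum. It is also the optimal rate in the Fisher information estimate of Evans. For the $p$-entropies we find the optimal rate which holds uniformly in the dimension, and for Boltzmann entropy this can be strictly smaller. On the whole space, for any smooth potential whose Hessian is bounded below, we prove that the entropy decays exponentially if and only if the spatial equilibrium satisfies a logarithmic Sobolev inequality. No relation between the two constants is needed. This last result holds for a class of scattering operators which includes the linear Boltzmann operator with constant kernel.
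\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is about the speed at which solutions of the linear relaxation Boltzmann equation approach equilibrium in entropy. Let $\T^d=\R^d/\mathbb Z^d$, let $\M$ be the standard Gaussian density on $\R^d$, and let $\mu=\mathrm dx\,\M(v)\mathrm dv$. For the density $h$ of the solution with respect to $\mu$, the equation is
\begin{equation}\label{eq:torus}
\partial_th+v\cdot\nabla_xh=\lambda(\Pi h-h),\qquad \Pi h(x)=\int_{\R^d}h(x,u)\M(u)\dd u,
\end{equation}
where $\lambda>0$. We also consider the more general equation
\begin{equation}\label{eq:general}
\partial_th+v\cdot\nabla_xh-\nabla U\cdot\nabla_vh=\lambda(Gh-h),
\end{equation}
where $G$ is a gain operator acting in $v$. Here either $x\in\T^d$ and $U=0$, or $x\in\R^d$. The equilibrium is $\mu=\nu\otimes\M$, where $\nu=e^{-U}\mathrm dx$ is a probability measure.

By a \emph{density} we mean a function $h\ge0$ with $\int h\dd\mu=1$, and $h_t=S_th_0$ denotes the semigroup solution in $L^1(\mu)$. The $\Phi$-entropy and the $\Phi$-Fisher information are
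\[
H^\Phi(h)=\int\Phi(h)\dd\mu,\qquad I^\Phi(h)=\int\Phi''(h)|\nabla_{x,v}h|^2\dd\mu .
\]
The main examples are
\[
\Phi_1(y)=y\log y-y+1,\qquad \Phi_p(y)=\frac{y^p-1-p(y-1)}{p-1}\quad(1<p\le2).
\]
We write $H$ and $I$ when $\Phi=\Phi_1$.

\subsection{Previous work}
Exponential convergence in weighted $L^2$ and $H^1$ spaces goes back to H\'erau \cite{H06} and to Mouhot and Neumann \cite{MN06}; see also \cite{V09,DMS15}. Explicit $L^2$ rates are given in \cite{AAC,LW22}. The spectrum of BGK operators on the torus is described by a dispersion relation \cite{KK,K26}. Convergence in total variation is proved in \cite{CCEY}. On the torus that proof uses Doeblin's condition, which also gives decay of every $\Phi$-entropy, at a rate which is not optimal and depends on $d$.

Our starting point is the theorem of Evans \cite{E}. For a class of $\Phi$ with $1/\Phi''$ concave, it states that solutions of \eqref{eq:torus} with finite Fisher information satisfy
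\begin{equation}\label{eq:evans}
I^\Phi(h_t)+H^\Phi(\Pi h_t)\le Ae^{-\Lambda t}\big(I^\Phi(h_0)+H^\Phi(\Pi h_0)\big),
\end{equation}
with explicit constants and $\Lambda\le\min\{2,\lambda/2\}$. Two questions are asked there: whether $\Phi$-entropies decay in the presence of a confining potential, and whether they decay for other scattering operators, in particular the linear Boltzmann operator.

\subsection{Entropic hypocoercivity}
The basic tool in entropic hypocoercivity since \cite{V09} has been the following inequality.
\begin{defn}
The measure $\nu$ satisfies a logarithmic Sobolev inequality with constant $\alpha>0$ if $2\alpha H(g)\le I(g)$ for all densities $g=g(x)$.
\end{defn}
Monmarch\'e extended the Fisher information method to potentials close to quadratic \cite{M21}. He also treated Hamiltonian Monte Carlo with short flights, under a logarithmic Sobolev inequality and a two-sided bound on the Hessian \cite{M24}.

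Recently Lu \cite{Lu} introduced an optimal transport method for the kinetic Fokker--Planck equation. Monmarch\'e and Wang \cite{MW} adapted it to \eqref{eq:general} with $G=\Pi$. They prove $H(h_t)\le Ce^{-\Lambda t}H(h_0)$ when
\[
\nabla^2U\ge-K\quad\text{with}\quad K<\alpha,
\]
and all derivatives of $U$ of order at least two are bounded. They also state the expectation that a logarithmic Sobolev inequality is necessary. The results of Mitra, Srinivasan, Wang and Wibisono \cite{MSWW} for randomized Hamiltonian Monte Carlo, and of Li and Lu \cite{LL} for the kinetic Fokker--Planck equation, have the same restriction $K<\alpha$, with $\alpha$ a Talagrand constant. This restriction excludes, for example, deep double wells.

\subsection{Conditioning on the collision times}
Collisions do not regularise in \eqref{eq:torus}, so a method which differentiates the Fisher information needs it to be finite at time zero. We instead condition on the collision times and use convexity.

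On the torus, a flight of length $\tau$ between two collisions acts as the heat semigroup at time $\tau^2$. The solution then splits into a smooth part, which decays like the first Fourier mode, and a rough part with mass about $e^{-\lambda t}$. These two parts produce the two terms in the optimal rate. The splitting is in the spirit of \cite{GMM}.

With a potential we look only at the first collision. We must then show that the Hamiltonian flow moves a fixed fraction of the entropy into the velocity variable. For this we use an inequality from \cite{Lu,LL} for the second derivative of the Wasserstein distance between the spatial density and a fixed measure. If that measure is the equilibrium, the error term forces $K<\alpha$. Our new step is to compare instead with a short overdamped evolution of the spatial density itself. The squared distance is then a small multiple of the entropy gained, and the error can be absorbed for every $K$.

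\subsection{Results}
We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.
\begin{defn}
An \emph{entropy function} is a continuous convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(y)\asymp(y-1)^2$ near $y=1$. It is \emph{admissible} if also $\Phi\in C^2(0,\infty)$, $\Phi''>0$ and $1/\Phi''$ is concave. The \emph{index} of $\Phi$ is
\[
q=\lim_{\theta\to0}\frac{\log m(\theta)}{\log\theta},\qquad m(\theta)=\sup_{y>0,\ y\ne1}\frac{\Phi(1+\theta(y-1))}{\Phi(y)}\quad(0<\theta\le1).
\]
\end{defn}
The function $m$ is nondecreasing and submultiplicative, and $c\theta^2\le m(\theta)\le\theta$. By Fekete's lemma the limit exists, $1\le q\le2$, and $m(\theta)\ge\theta^q$. The functions considered in \cite{E} are admissible, and $\Phi_p$ has index $p$.

For $b>0$ let $\Gamma(b)>0$ be the unique solution of
\begin{equation}\label{eq:Gamma}
\lambda\int_0^\infty e^{(\Gamma(b)-\lambda)\tau-b\tau^2}\dd\tau=1,
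\end{equation}
and put $\gamma=\Gamma(2\pi^2)$ and $\gamma_*=\Gamma(4\pi^2)$. The equation for $\gamma$ is the dispersion relation of the first Fourier mode. For equation \eqref{eq:torus} define
\[
\Theta_d(t)=\sup_{h_0}\frac{H^\Phi(h_t)}{H^\Phi(h_0)},\qquad \Theta^I_d(t)=\sup_{h_0}\frac{I^\Phi(h_t)}{I^\Phi(h_0)},
\]
where the suprema are over densities for which the denominator is finite and nonzero. We say that a function $\Theta$ has \emph{rate} $\Lambda$ if $-t^{-1}\log\Theta(t)\to\Lambda$ as $t\to\infty$.

\begin{thm}\label{thm:rate}
Let $d\ge1$, $\lambda>0$, and let $\Phi$ be an entropy function of index $q$. Then $\Theta_d$ has rate
\[
\min\{q\lambda,\,2\gamma\}.
\]
If $\Phi$ is admissible, $\Theta_d^I$ has the same rate. For $\Phi=\Phi_1$ and $d\ge2$ we have, more precisely,
\[
\Theta_d(t)\asymp e^{-2\gamma t}+(1+t)e^{-\lambda t}\qquad(t\ge0).
\]
\end{thm}

By Lemma \ref{lem:transfer} below, $H^\Phi(\Pi h)\le2I^\Phi(h)$. So \eqref{eq:evans} holds for every $\Lambda<\min\{q\lambda,2\gamma\}$ and fails for every $\Lambda>\min\{q\lambda,2\gamma\}$.

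One reason to use entropy is its behaviour in high dimension, so we next ask for constants which do not depend on $d$.

\begin{thm}\label{thm:dim}
Let $\Phi=\Phi_p$. Then $\sup_d\Theta_d$ and $\sup_d\Theta_d^I$ both have rate
\[
\min\{p\lambda,\,2\gamma\}\quad\text{if }1<p\le2,\qquad\qquad \min\{\lambda,\,\gamma_*\}\quad\text{if }p=1.
\]
For any admissible $\Phi$, $\sup_d\Theta_d(t)\le C(1+t)^2e^{-\min\{\lambda,\gamma_*\}t}$, where $C$ depends only on $\lambda$.
\end{thm}

\begin{remark}
If $\tau$ is exponential with parameter $\lambda$, then $e^{\gamma\tau-2\pi^2\tau^2}$ has mean one and is not constant. Its second moment therefore exceeds one, which says that $\gamma_*<2\gamma$. Also $\gamma_*<\lambda$ exactly when $\lambda>4\sqrt\pi$. So for $\lambda>4\sqrt\pi$ the dimension-free rate in Boltzmann entropy is strictly smaller than the rate in each fixed dimension, and the dimension-free rate jumps at $p=1$.
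\end{remark}

We turn to \eqref{eq:general}. An \emph{averaging operator} is a positive linear operator on $L^1$ of a probability space which preserves constants and integrals. By Jensen's inequality it does not increase any $H^\Phi$. We assume that $G$ is an averaging operator on $L^1(\M)$ and that, for some $\delta>0$,
\begin{equation}\label{eq:G}
H(Gg)\le(1-\delta)H(g)\qquad\text{for all densities }g=g(v).
\end{equation}
This covers the following operators.
\begin{itemize}
\item The relaxation operator $G=\Pi$, with $\delta=1$.
\item Scattering operators $\mathcal Ch(v)=\int\big(k(u,v)h(u)-k(v,u)h(v)\big)\M(u)\dd u$ with $k\ge k_0>0$ and $\int k(u,v)\M(u)\dd u=\int k(v,u)\M(u)\dd u\le\lambda$. Here $G=\mathrm{Id}+\mathcal C/\lambda$ equals $\delta\Pi+(1-\delta)G'$, with $G'$ averaging and $\delta=k_0/\lambda$.
\item The linear Boltzmann operator with constant kernel, which is the one in the question of \cite{E}. With $\mathrm d\omega$ the uniform probability measure on the sphere,
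\begin{equation}\label{eq:boltz}
Gh(v)=\int_{\R^d}\int_{\mathbb S^{d-1}}h(v')\M(v_*)\dd\omega\dd v_*,\qquad v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\omega .
\end{equation}
Here $\delta=1/2$ (Lemma \ref{lem:boltz}).
\end{itemize}

\begin{thm}\label{thm:general}
Suppose that $x\in\T^d$, $U=0$ and $K=0$, or that $x\in\R^d$ and $U$ is smooth with $\nabla^2U\ge-K$ for some $K\ge0$. Let $G$ satisfy \eqref{eq:G}.
\begin{enumerate}
\item If $\nu$ satisfies a logarithmic Sobolev inequality with constant $\alpha$, then for every admissible $\Phi$ and every density $h_0$ the solution of \eqref{eq:general} satisfies
\[
H^\Phi(h_t)\le5e^{-\Lambda t}H^\Phi(h_0),\qquad \Lambda=\frac{\delta\lambda\alpha}{200\,(4\lambda^2+K+\alpha)} .
\]
\item Conversely, let $x\in\R^d$, and suppose there are $t>0$ and $\eta<1$ with $H(h_t)\le\eta H(h_0)$ for all densities $h_0$. Then $\nu$ satisfies a logarithmic Sobolev inequality with constant $(1-\eta)\beta^2e^{-2\beta t}$, where $\beta=\max\{\sqrt K,1/t\}$.
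\end{enumerate}
\end{thm}

Part (1) answers the two questions of \cite{E} together, with dimension-free constants. It removes from \cite{MW} the condition $K<\alpha$ and the upper bounds on the derivatives of $U$. For $G=\Pi$ the rate has the same form as the $L^2$ rate of \cite{LW22}. Part (2) proves the necessity expected in \cite{MW}.

\subsection{Perspectives}
Two hypotheses of Theorem \ref{thm:general} cannot simply be dropped. We show in the appendix that part (1) is false without a lower bound on the Hessian. It is also false for hard spheres, whose collision frequency is unbounded, even when $U$ is quadratic.

Some questions remain. We do not find the optimal rate when there is a potential, and we do not claim that the dependence of $\Lambda$ on $K$ is optimal. Our estimates on Fisher information are only for \eqref{eq:torus}. For admissible $\Phi$ other than $\Phi_p$, Theorem \ref{thm:dim} gives only a lower bound on the dimension-free rate.

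\section{Proofs for General $\Phi$-entropy on the Torus}\label{sec:torus}

We write $T_s$ for the transport group, so that $T_sh(x,v)=h(x-sv,v)$ on the torus, and $P_\sigma=e^{\sigma\Delta/2}$ for the heat semigroup on $\T^d$. The uniform measure on $\T^d$ satisfies a logarithmic Sobolev inequality with constant $4\pi^2$ \cite{W80}, and the Gaussian satisfies one with constant $1$ \cite{G75}. By \cite{G75} it follows that, in every dimension,
\begin{equation}\label{eq:heat}
H(P_\sigma g)\le e^{-4\pi^2\sigma}H(g),\qquad \|P_\sigma g\|_{r_2}\le\|g\|_{r_1}\quad\text{if }0<r_2-1\le e^{4\pi^2\sigma}(r_1-1).
\end{equation}

Our first lemma passes from Boltzmann entropy to any admissible entropy. It combines the known comparison for operator convex $\Phi$ (see \cite{R16}) with a concave majorant.

\begin{lemma}\label{lem:transfer}
Let $\Phi$ be admissible. Then $\Phi''(y)$ is nonincreasing and $y\Phi''(y)$ is nondecreasing. If an averaging operator $P$ satisfies $H(Ph)\le\eta H(h)$ for all densities, then $H^\Phi(Ph)\le4\eta H^\Phi(h)$ for all densities. On the torus, $H^\Phi\le2I^\Phi$.
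\end{lemma}
\begin{proof}
The monotonicity properties hold because $1/\Phi''$ is positive and concave on $(0,\infty)$. Put $k(y)=y\Phi''(y)$. They imply that the concave function $\tilde k(y)=\inf_{z>0}(1+y/z)k(z)$ satisfies $k\le\tilde k\le2k$. Like any nonnegative concave function on $(0,\infty)$, it can be written as
\[
\tilde k(y)=a+by+\int_{(0,\infty)}\min\{y,s\}\,\varpi(\mathrm ds),\qquad a,b,\varpi\ge0 .
\]
Define $\Xi$ by $\Xi(1)=\Xi'(1)=0$ and $\Xi''(y)=a/y+b+\int s(y+s)^{-1}\varpi(\mathrm ds)$. Then $y\Xi''\le\tilde k\le2y\Xi''$. Hence $\Xi''/2\le\Phi''\le2\Xi''$ and $\Xi/2\le\Phi\le2\Xi$.

The function $\Phi^{[s]}(y)=(1+s)\Phi_1\big(\frac{y+s}{1+s}\big)$ has second derivative $1/(y+s)$. So $\Xi$ is a positive combination of the $\Phi^{[s]}$, $s\ge0$, and of $(y-1)^2/2$, which is the increasing limit of $s\Phi^{[s]}$. Applying the hypothesis to $(h+s)/(1+s)$ shows that $P$ contracts each of these entropies by the factor $\eta$. Thus
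\[
H^\Phi(Ph)\le2H^\Xi(Ph)\le2\eta H^\Xi(h)\le4\eta H^\Phi(h).
\]
In the same way $H\le I/2$ on $\T^d\times\R^d$ gives $H^\Phi\le2H^\Xi\le I^\Xi\le2I^\Phi$.
\end{proof}

Now take a Poisson process of intensity $\lambda$ on $[0,t]$. Its $N$ points cut $[0,t]$ into intervals of lengths $\tau_0,\dots,\tau_N$. The Duhamel series for \eqref{eq:torus} reads
\[
S_t=\E\,\mathcal S_t,\qquad \mathcal S_t=T_{\tau_N}\Pi T_{\tau_{N-1}}\cdots\Pi T_{\tau_0}.
\]
Put $Z_t=\sum_{0<i<N}\tau_i^2$ and $\bar Z_t=\sum_{0\le i\le N}\tau_i^2$. If $g=g(x)$ then $\Pi T_\tau g=P_{\tau^2}g$. Therefore
\begin{equation}\label{eq:rep}
\mathcal S_t=T_{\tau_N}P_{Z_t}\Pi T_{\tau_0}\quad\text{if }N\ge1,\qquad\qquad \Pi S_tg=\E P_{\bar Z_t}g\quad\text{if }g=g(x).
\end{equation}
Given $\sigma_0\ge1$, we split the semigroup for large $t$ as
\begin{equation}\label{eq:split}
S_t=\theta_tR_t+(1-\theta_t)Q_t,\qquad\theta_t=\mathbb P(Z_t\le\sigma_0).
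\end{equation}
Here $R_t$ and $Q_t$ are the expectations of $\mathcal S_t$ conditioned on $Z_t\le\sigma_0$ and on $Z_t>\sigma_0$. Both are averaging operators.

\begin{lemma}\label{lem:renewal}
Let $\bar F_b(t)=\E e^{-b\bar Z_t}$ and $F_b(t)=\E e^{-bZ_t}$. Then $\bar F_b(t)\asymp e^{-\Gamma(b)t}$, and
\[
F_b(t)\le C\begin{cases}e^{-\Gamma(b)t}&\text{if }\Gamma(b)<\lambda,\\ (1+t)^2e^{-\lambda t}&\text{if }\Gamma(b)=\lambda,\\ (1+t)e^{-\lambda t}&\text{if }\Gamma(b)>\lambda.\end{cases}
\]
Moreover $\theta_t\le C(1+t)e^{-\lambda t}$. The constants depend only on $\lambda$, $b$ and $\sigma_0$.
\end{lemma}
\begin{proof}
By \eqref{eq:Gamma}, $k(\tau)=\lambda e^{(\Gamma(b)-\lambda)\tau-b\tau^2}$ is a probability density on $[0,\infty)$. Conditioning on the first point shows that $y(t)=e^{\Gamma(b)t}\bar F_b(t)$ solves $y=k/\lambda+k*y$. By the key renewal theorem \cite[Chapter XI]{F}, $y$ tends to $(\lambda\int\tau k)^{-1}>0$. As $y$ is continuous and positive, $y\asymp1$.

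Conditioning on the first and last points gives
\[
F_b(t)=(1+\lambda t)e^{-\lambda t}+\lambda^2\int_0^t(t-s)e^{-\lambda(t-s)}\bar F_b(s)\dd s,
\]
and the three bounds follow. Finally $\theta_t\le e^{b\sigma_0}F_b(t)$ for every $b$, and $\Gamma(b)>\lambda$ when $b>\pi\lambda^2/4$.
\end{proof}

We can now bound the entropy from above.

\begin{lemma}\label{lem:upper}
With a suitable fixed $\sigma_0$, the following hold for large $t$.
\begin{enumerate}
\item For any entropy function, $\Theta_d(t)\le m(2\theta_t)+CF_{2\pi^2}(t)^2$, where $C$ may depend on $d$.
\item For $\Phi_p$ with $1<p\le2$, $\sup_d\Theta_d(t)\le C\big(\theta_t^p+F_{2\pi^2}(t)^2\big)$.
\item For $\Phi_1$, $\sup_d\Theta_d(t)\le F_{4\pi^2}(t)$. For admissible $\Phi$, $\sup_d\Theta_d(t)\le4F_{4\pi^2}(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u=h_0-1$. By \eqref{eq:rep} and \eqref{eq:split},
\[
h_t-1=\theta_t(R_th_0-1)+w,\qquad w=\E\big[\mathbf 1_{Z_t>\sigma_0}T_{\tau_N}P_{Z_t}\Pi T_{\tau_0}u\big].
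\]

(1) Take $\sigma_0=1$. If $g$ has mean zero and $\sigma\ge1$, its Fourier series gives $\|P_\sigma g\|_\infty\le C_de^{-2\pi^2\sigma}\|g\|_1$. Hence $\|w\|_\infty\le C_dF_{2\pi^2}(t)\|u\|_1$. We have $\Phi(y)\asymp(y-1)^2$ on $[0,2]$, so
\[
\|u\|_1^2=4\Big(\int(1-h_0)_+\dd\mu\Big)^2\le CH^\Phi(h_0).
\]
Also $\|u\|_1\le2$. So for large $t$, uniformly in $h_0$, we have $2\theta_t\le1$ and $2\|w\|_\infty\le1$. By convexity,
\[
\Phi(h_t)\le\tfrac12\Phi\big(1+2\theta_t(R_th_0-1)\big)+\tfrac12\Phi(1+2w)\le m(2\theta_t)\Phi(R_th_0)+Cw^2 .
\]
We integrate and use $H^\Phi(R_th_0)\le H^\Phi(h_0)$.

(2) For $z\ge-1$ we have $\Phi_p(1+z)\asymp\min\{z^2,|z|^p\}\asymp z^2(1+|z|)^{p-2}$. It follows that
\[
\Phi_p(h_t)\le C\theta_t^p\Phi_p(R_th_0)+Cw^2 .
\]
Let $r=2/(3-p)\in(1,2]$. H\"older's inequality and $\|1+|u|\|_1\le3$ give
\[
\|u\|_r\le\big\|u(1+|u|)^{p/2-1}\big\|_2\,\big\|1+|u|\big\|_1^{1-p/2}\le CH^{\Phi_p}(h_0)^{1/2}.
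\]
By \eqref{eq:heat} we can choose $\sigma_0$, depending only on $p$, so that $P_{\sigma_0}$ is a contraction from $L^r$ to $L^2$. Then $\|P_\sigma g\|_2\le e^{-2\pi^2(\sigma-\sigma_0)}\|g\|_r$ for $\sigma\ge\sigma_0$ and $g$ of mean zero. Hence $\|w\|_2\le CF_{2\pi^2}(t)\|u\|_r$. None of these constants depends on $d$.

(3) By \eqref{eq:heat} and \eqref{eq:rep}, $H(\mathcal S_th_0)\le e^{-4\pi^2Z_t}H(h_0)$. We take expectations using the convexity of $H$, and then apply Lemma \ref{lem:transfer}.
\end{proof}

Before giving the matching lower bounds we record some facts about $I^\Phi$ for admissible $\Phi$. The map $(y,\xi)\mapsto\Phi''(y)|\xi|^2$ is convex because $1/\Phi''$ is concave. So $I^\Phi$ is convex, and it is not increased by $\Pi$ or by $P_\sigma$. If $I^\Phi(h)<\infty$ then $\nabla h\in L^1(\mu)$, since $\int1/\Phi''(h)\dd\mu\le1/\Phi''(1)$. These statements therefore apply to weak gradients. We also use de Bruijn's identities
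\begin{equation}\label{eq:bruijn}
\frac{\mathrm d}{\mathrm d\sigma}H^\Phi(P_\sigma g)=-\frac12I^\Phi(P_\sigma g),\qquad \frac{\mathrm d}{\mathrm ds}H^\Phi(\mathcal U_sg)=-I^\Phi(\mathcal U_sg),
\end{equation}
for functions of $x$ and of $v$ respectively, where $\mathcal U_s$ is the Ornstein--Uhlenbeck semigroup.

\begin{lemma}\label{lem:lower}
For any entropy function, $\Theta_d(t)\ge e^{-q\lambda t}$ and $\Theta_d(t)\ge ce^{-2\gamma t}$. For $\Phi_1$, $\sup_d\Theta_d(t)\ge\bar F_{4\pi^2}(t)$. If $\Phi$ is admissible, these three bounds also hold with $\Theta^I_d$ in place of $\Theta_d$.
\end{lemma}
\begin{proof}
Fix $y>0$ with $y\neq1$. Let $h_0=h_0(v)$ equal $y$ on a set of Gaussian measure $\epsilon$, and $1-\epsilon(y-1)/(1-\epsilon)$ elsewhere. Then $h_t=1+e^{-\lambda t}(h_0-1)$, so
\[
H^\Phi(h_0)=\epsilon\Phi(y)+O(\epsilon^2),\qquad H^\Phi(h_t)\ge\epsilon\,\Phi\big(1+e^{-\lambda t}(y-1)\big).
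\]
Letting $\epsilon\to0$ and optimising in $y$ gives $\Theta_d(t)\ge m(e^{-\lambda t})\ge e^{-q\lambda t}$.

Next let $g_a(z)=1+a\cos2\pi z$ on $\T$, and take $h_0=g_{1/2}(x_1)$. By \eqref{eq:rep}, $\Pi h_t=g_a(x_1)$ with $a=\bar F_{2\pi^2}(t)/2$. Thus $H^\Phi(h_t)\ge H^\Phi(\Pi h_t)\ge ce^{-2\gamma t}$.

For the third bound take $h_0=g_\epsilon^{\otimes d}$ with $0<\epsilon\le1/2$. Then $\Pi h_t=\E g_A^{\otimes d}$, where $A=\epsilon e^{-2\pi^2\bar Z_t}$. Consider the density $\bar g=(d+1)^{-1}\sum_{j=0}^dg_{\epsilon j/d}^{\otimes d}$, and let $A'$ be a point of the form $\epsilon j/d$ nearest to $A$. By the entropy inequality,
\[
H(\Pi h_t)\ge\int\Pi h_t\log\bar g\dd x\ge d\,\E\int_\T g_A\log g_{A'}\dd z-\log(d+1).
\]
Since $H(h_0)=dH(g_\epsilon)$, letting $d\to\infty$ gives $\sup_d\Theta_d(t)\ge\E H(g_A)/H(g_\epsilon)$. We have $H(g_a)\sim a^2/4$ as $a\to0$, so this ratio tends to $\bar F_{4\pi^2}(t)$ as $\epsilon\to0$.

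Finally, all the data just used are bounded above and below, and depend on $v$ alone or on $x$ alone. On functions of $v$, $S_t$ commutes with $\mathcal U_s$. Integrating \eqref{eq:bruijn} over $(0,\infty)$ then gives $H^\Phi(h_t)\le\Theta_d^I(t)H^\Phi(h_0)$. On functions of $x$, $\Pi S_t$ commutes with $P_\sigma$, and in the same way $H^\Phi(\Pi h_t)\le\Theta^I_d(t)H^\Phi(h_0)$. These are the quantities that we bounded from below.
\end{proof}

It remains to bound the Fisher information from above. We first show that the index also controls $\Phi''$.

\begin{lemma}\label{lem:second}
If $\Phi$ is admissible, then $\theta^2\Phi''(1+\theta(y-1))\le Cm(\theta)\Phi''(y)$ for all $y>0$ and $0<\theta\le1$.
\end{lemma}
\begin{proof}
By the concavity of $1/\Phi''$, the left side is at most $\theta\Phi''(y)$. This is enough if $q=1$. If $y\le1$ the left side is at most $\theta^2\Phi''(y)$, which is also enough.

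So let $q>1$ and $y=1+u$ with $u>0$. Choose $\theta_0<1$ with $m(\theta_0)\le\theta_0/2$, and put $\phi(u)=\Phi(1+u)/u$. Then $\phi(\theta_0u)\le\phi(u)/2$. Since $s\Phi''(1+s)$ is nondecreasing,
\[
\phi'(u)=u^{-2}\int_0^us\Phi''(1+s)\dd s\le\Phi''(1+u),
\]
and, using the same monotonicity again,
\[
\tfrac12\phi(u)\le\int_{\theta_0u}^u\Phi''(1+s)\dd s\le u\Phi''(1+u)\log(1/\theta_0).
\]
On the other hand $\Phi(1+u)\ge u^2\Phi''(1+u)/2$, because $\Phi''$ is nonincreasing. Thus $\Phi(1+u)\asymp u^2\Phi''(1+u)$, and the claim follows from the definition of $m$.
\end{proof}

\begin{lemma}\label{lem:fisher}
Let $\Phi$ be admissible and $0<\Lambda<q\lambda$. If $\Theta_d(t)\le Ae^{-\Lambda t}$ for all $t$, then $\Theta^I_d(t)\le A'e^{-\Lambda t}$ for all $t$. For $\Phi=\Phi_p$ with $1\le p\le2$, the constant $A'$ depends only on $A,\Lambda,\lambda$ and $p$.
\end{lemma}
\begin{proof}
We have $I^\Phi(T_\tau g)\le(1+\tau)^2I^\Phi(g)$. Since $\Pi T_\tau$ commutes with $\nabla_x$ and its output does not depend on $v$, we also have $I^\Phi(\Pi T_\tau g)\le I^\Phi(g)$. For $g=g(x)$, \eqref{eq:bruijn} and the monotonicity of $I^\Phi(P_\sigma g)$ give $I^\Phi(P_\sigma g)\le2H^\Phi(g)/\sigma$. So by \eqref{eq:rep} and convexity,
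\begin{equation}\label{eq:RQ}
I^\Phi(S_sh),\ I^\Phi(R_sh)\le(1+s)^2I^\Phi(h),\qquad I^\Phi(Q_sh)\le2(1+s)^2H^\Phi(h).
\end{equation}

Now $S_sh\ge(1-\theta_s)Q_sh$, and $\Phi''(ay)\le\Phi''(y)/a$ for $0<a\le1$. Hence
\[
\Phi''(S_sh)|\nabla S_sh|^2\le2\theta_s^2\Phi''(S_sh)|\nabla R_sh|^2+2\Phi''(Q_sh)|\nabla Q_sh|^2 .
\]
We claim that $\theta_s^2\Phi''(S_sh)\le Cm(\theta_s)\Phi''(R_sh)$. For $\Phi_p$, take $\sigma_0=1$. The claim then holds with $C=1$, because $S_sh\ge\theta_sR_sh$, $\Phi_p''(y)=py^{p-2}$ and $\theta_s^p\le m(\theta_s)$. For general $\Phi$, take $\sigma_0$ so large that the heat kernel on $\T^d$ is at least $1/2$ from time $\sigma_0$ on. Then $Q_sh\ge1/2$, so $S_sh\ge\frac12\big(1+\theta_s(R_sh-1)\big)$, and the claim follows from Lemma \ref{lem:second}. With \eqref{eq:RQ} we obtain
\[
I^\Phi(S_sh)\le C(1+s)^2\big(m(\theta_s)I^\Phi(h)+H^\Phi(h)\big).
\]

By Lemma \ref{lem:renewal} and $\Lambda<q\lambda$, we can fix $s$ with $C(1+s)^2m(\theta_s)\le e^{-\Lambda s}/2$. Put $a_n=e^{\Lambda ns}I^\Phi(h_{ns})$. Using the hypothesis and $H^\Phi(h_0)\le2I^\Phi(h_0)$, we get
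\[
a_{n+1}\le\tfrac12a_n+C'e^{\Lambda ns}H^\Phi(h_{ns})\le\tfrac12a_n+2C'A\,a_0 .
\]
So $a_n\le(1+4C'A)a_0$. The first bound in \eqref{eq:RQ} covers the intermediate times.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:rate} and \ref{thm:dim}]
By Lemma \ref{lem:renewal}, $m(2\theta_t)\le e^{-q\lambda t+o(t)}$ and $F_{2\pi^2}(t)^2\le e^{-2\min\{\lambda,\gamma\}t+o(t)}$. Since $q\le2$, Lemma \ref{lem:upper}(1) and Lemma \ref{lem:lower} show that $\Theta_d$ has rate $\min\{q\lambda,2\gamma\}$. Parts (2) and (3) of Lemma \ref{lem:upper}, with Lemmas \ref{lem:renewal} and \ref{lem:lower}, give in the same way the statements about $\sup_d\Theta_d$. For the Fisher information, the upper bounds follow from Lemma \ref{lem:fisher} and the lower bounds from Lemma \ref{lem:lower}.

It remains to prove the two-sided estimate for $\Phi_1$. The upper bound follows from $\Theta_d\le1$, Lemma \ref{lem:upper}(1), $m(\theta)\le\theta$ and Lemma \ref{lem:renewal}. By Lemma \ref{lem:lower}, for the lower bound we only need $\Theta_d(t)\ge cte^{-\lambda t}$. We use the elementary inequality
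\begin{equation}\label{eq:set}
H(h)\ge\Big(\int_Bh\dd\mu\Big)\log\frac1{\mu(B)}-\log2 .
\end{equation}
Let $h_0$ be the normalised indicator of $\{|x|\le\epsilon,\ |v|\le\epsilon\}$, so that $H(h_0)=2d\log(1/\epsilon)+O(1)$. The part of $h_t$ with $N=1$ has mass $\lambda te^{-\lambda t}$. It is supported on the set $B$ where $x$ is within $(1+t)\epsilon$ of the segment $[0,t]v$ modulo $\mathbb Z^d$, and $\mu(B)\le C_t\epsilon^{d-1}$. Letting $\epsilon\to0$ in \eqref{eq:set} gives $\Theta_d(t)\ge\frac{d-1}{2d}\lambda te^{-\lambda t}$.
\end{proof}

\section{Proofs for Confining Potentials and Scattering Operators}\label{sec:general}

Now $T_s$ is the group generated by $-v\cdot\nabla_x+\nabla U\cdot\nabla_v$. The Hessian bound gives $U\ge-C(1+|x|^2)$. By conservation of energy the Hamiltonian flow is then global, and it is smooth and preserves $\mu$. For a density $h$ of finite entropy we put
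\[
E(s)=H(h)-H(\Pi T_sh)\ge0 .
\]
Since $H(T_sh)=H(h)$, this is the mean relative entropy of the velocity given the position at time $s$. On $\R^d$ we call a density \emph{regular} if it is the sum of a positive constant and a nonnegative $C_c^\infty$ function. The group $T_s$ preserves this class.

The next lemma is the collisionless case of the comparison inequality of Li and Lu \cite{LL}, which builds on \cite{Lu}; see also \cite{MSWW}. We give a proof for regular densities. We write $W_2$ for the quadratic Wasserstein distance.

\begin{lemma}\label{lem:W}
Let $x\in\R^d$ and $\nabla^2U\ge-K$, and let $h$ be regular. Let $g=g(x)$ be a density of finite entropy, and suppose that $\nu$ and $g\nu$ have finite second moments. Put $\rho_s=(\Pi T_sh)e^{-U}$ and $D(s)=\frac12W_2^2(\rho_s,g\nu)$. Then, in the sense of distributions,
\begin{equation}\label{eq:Dss}
D''\le3E+KD-\big(H(h)-H(g)\big).
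\end{equation}
\end{lemma}
\begin{proof}
Let $u(s,x)$ and $\Sigma(s,x)$ be the mean and covariance of $v$ given $x$ under $(T_sh)\mu$. They are smooth and $\Sigma$ is positive definite. For bounded $s$ they equal $0$ and the identity matrix outside a compact set. The first two moment equations are
\[
\partial_s\rho+\nabla\cdot(\rho u)=0,\qquad \rho a=-\nabla\cdot(\rho\Sigma)-\rho\nabla U,\qquad\text{where }a=\partial_su+u\cdot\nabla u .
\]
In particular $D$ and $E$ are continuous. By Schwarz's theorem on the symmetric second derivative, it is enough to bound
\[
\bar D(s)=\limsup_{r\to0}r^{-2}\big(D(s+r)+D(s-r)-2D(s)\big)
\]
by the right side of \eqref{eq:Dss} at every $s$.

Fix $s$ and write $\rho=\rho_s$. Let $\nabla\psi$ be the Brenier map from $\rho$ to $g\nu$, and put $\xi=x-\nabla\psi$. The convex function $\psi$ is finite everywhere because $\rho>0$. The flow $Y_r$ of $u$ from time $s$ to time $s+r$ carries $\rho$ to $\rho_{s+r}$, and $Y_r=x+ru+\frac{r^2}2a+O(r^3)$ uniformly. We have $D(s+r)\le\frac12\int|Y_r-\nabla\psi|^2\rho\dd x$, with equality at $r=0$. Hence
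\[
\bar D(s)\le\int\big(|u|^2+\xi\cdot a\big)\rho\dd x .
\]

Let $0\le\chi\le1$ be a smooth cutoff, equal to one on a large ball of radius $R$ containing the support of $a$, with $|\nabla\chi|\le C/R$. The distributional Hessian of $\psi$ is a nonnegative matrix-valued measure, so it dominates its absolutely continuous part $\nabla^2\psi$. Integrating by parts,
\[
\int\xi\cdot a\,\rho\dd x\le\int\chi\big(\tr\Sigma-\tr(\Sigma\nabla^2\psi)-\xi\cdot\nabla U\big)\rho\dd x+\int\xi\cdot\Sigma\nabla\chi\,\rho\dd x .
\]
The last integral is $O(1/R)$. Almost everywhere we have
\begin{align*}
\tr(\Sigma\nabla^2\psi)&\ge d+\log\det\Sigma+\log\det\nabla^2\psi,\\
\log\det\nabla^2\psi&=\log\Pi T_sh-U-\log g(\nabla\psi)+U(\nabla\psi),\\
-\xi\cdot\nabla U&\le U(\nabla\psi)-U+\tfrac K2|\xi|^2 .
\end{align*}
The first line is $y\ge1+\log y$ applied to the eigenvalues of $\Sigma\nabla^2\psi$. The second is the Monge--Amp\`ere equation \cite[Theorem 4.8]{V03}, and the third is the Hessian bound. When we substitute, the terms in $U$ cancel and the remaining terms are $\rho$-integrable. Letting $R\to\infty$,
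\[
\bar D(s)\le\int\big(|u|^2+\tr\Sigma-d-\log\det\Sigma\big)\rho\dd x-H(\Pi T_sh)+H(g)+KD(s).
\]
Among laws with given mean and covariance, the Gaussian has the least entropy relative to $\M$. So the integral is at most $2E(s)$. Finally $H(\Pi T_sh)=H(h)-E(s)$.
\end{proof}

The following estimate is the key point. It holds for every $K$ because of the choice of $g$.

\begin{lemma}\label{lem:obs}
Under the hypotheses of Theorem \ref{thm:general}(1), let $\ell>0$ satisfy $K\ell^2\le2$. Let $h$ be a density of finite entropy, regular if $x\in\R^d$. Then
\[
\int_0^{2\ell}E(s)\dd s\ge\frac\ell9\big(1-e^{-\alpha\ell^2/3}\big)H(h).
\]
\end{lemma}
\begin{proof}
First let $x\in\R^d$. The logarithmic Sobolev inequality implies that $\nu$ has finite second moment. Let $g_r$ solve
\[
\partial_rg_r=\Delta g_r-\nabla U\cdot\nabla g_r,\qquad g_0=\Pi T_\ell h,
\]
and take $g=g_\tau$ with $\tau=\ell^2/6$. We use the standard facts \cite{OV,AGS} that $\frac{\mathrm d}{\mathrm dr}H(g_r)=-I(g_r)$ and that the $W_2$ speed of $g_r\nu$ is at most $I(g_r)^{1/2}$. They give
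\[
H(g)\le e^{-2\alpha\tau}H(g_0),\qquad W_2^2(g_0\nu,g\nu)\le\tau\big(H(g_0)-H(g)\big).
\]
Put $J=H(h)-H(g)$. Since $H(g_0)\le H(h)$, we have
\begin{equation}\label{eq:J}
J\ge\big(1-e^{-\alpha\ell^2/3}\big)H(h),\qquad D(\ell)\le\frac{\ell^2}{12}J .
\end{equation}

We test \eqref{eq:Dss} against $w(s)=(\ell-|s-\ell|)_+^2$, which is allowed because $D$ is continuous. The second derivative of $w$ is $2\cdot\mathbf 1_{[0,2\ell]}$ minus a point mass of size $4\ell$ at $s=\ell$. Also $w\le\ell^2$ and $\int w=2\ell^3/3$. Therefore
\[
2\int_0^{2\ell}D\dd s-4\ell D(\ell)\le3\ell^2\int_0^{2\ell}E\dd s+K\ell^2\int_0^{2\ell}D\dd s-\frac{2\ell^3}3J .
\]
As $K\ell^2\le2$ and $D\ge0$, we can drop both integrals of $D$. By \eqref{eq:J}, $4\ell D(\ell)\le\ell^3J/3$. This leaves $\int_0^{2\ell}E\dd s\ge\ell J/9$, and \eqref{eq:J} gives the claim.

Now let $x\in\T^d$, so that $\alpha\le4\pi^2$. Put $r=1+e^{-2\pi^2\ell^2}$, $g_0=\Pi h$ and $g_1=\Pi T_\ell h$. By \eqref{eq:heat}, $P_{\ell^2}$ is a contraction from $L^r$ to its dual space. Hence
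\[
\int g_0(x)^{1/r}g_1(x+\ell v)^{1/r}\dd\mu=\int g_0^{1/r}P_{\ell^2}\big(g_1^{1/r}\big)\dd x\le1 .
\]
The entropy inequality then gives $H(g_0)+H(g_1)\le rH(h)$. Applied to $T_sh$, this says
\[
E(s)+E(s+\ell)\ge\big(1-e^{-2\pi^2\ell^2}\big)H(h),
\]
and we integrate over $s\in[0,\ell]$.
\end{proof}

We next check \eqref{eq:G} for the linear Boltzmann operator. Estimates of this kind are known \cite{V98,BCL}, and we include a short proof.

\begin{lemma}\label{lem:boltz}
The operator \eqref{eq:boltz} satisfies \eqref{eq:G} with $\delta=1/2$.
\end{lemma}
\begin{proof}
Let $O$ be a uniformly distributed orthogonal matrix, and put $A=(\mathrm{Id}+O)/2$ and $B=(\mathrm{Id}-O)/2$. Then $G=\E G_O$, where $G_Og(v)=\int g(Av+Bv_*)\M(v_*)\dd v_*$. Since $AA^T+BB^T=\mathrm{Id}$, each $G_O$ is an averaging operator which commutes with $\mathcal U_s$. Also $\nabla G_Og=A^TG_O\nabla g$ and $\E AA^T=\mathrm{Id}/2$. So for smooth positive $g$, Jensen's inequality gives
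\[
I(Gg)\le\E\int\frac{|A^T\nabla g|^2}{g}\M\dd v=\frac12I(g).
\]
We apply this to $\mathcal U_sg$ and integrate \eqref{eq:bruijn} over $s>0$. This proves \eqref{eq:G} for regular $g$, and Lemma \ref{lem:density} extends it to all densities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1) We have $\Pi G=\Pi$. Applying \eqref{eq:G} to the conditional law of $v$ at each $x$, the chain rule for entropy gives $H(GT_sh)\le H(h)-\delta E(s)$. Conditioning on the first collision,
\[
S_th=e^{-\lambda t}T_th+\int_0^t\lambda e^{-\lambda s}S_{t-s}GT_sh\dd s .
\]
Since $H$ is convex and is not increased by $S_{t-s}$,
\[
H(S_th)\le H(h)-\delta\int_0^t\lambda e^{-\lambda s}E(s)\dd s .
\]
Take $\ell=(4\lambda^2+K+\alpha)^{-1/2}$ and $t=2\ell$. Then $2\lambda\ell$, $K\ell^2$ and $\alpha\ell^2$ are all at most $1$, and $1-e^{-\alpha\ell^2/3}\ge\alpha\ell^2/4$. Lemma \ref{lem:obs} and $36e<100$ give
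\[
H(S_{2\ell}h)\le\Big(1-\frac{\delta\lambda\alpha\ell^3}{36e}\Big)H(h)\le e^{-2\ell\Lambda}H(h).
\]
On $\R^d$ we have proved this for regular $h$, and Lemma \ref{lem:density} extends it to all densities. We iterate, noting that $2\ell\Lambda\le1/200$, to get $H(h_t)\le e^{1/200}e^{-\Lambda t}H(h_0)$. Lemma \ref{lem:transfer} applied to $S_t$ finishes the proof, since $4e^{1/200}<5$.

(2) Let $h_0=\phi(x)^2$ be a density with $\phi\in C_c^\infty(\R^d)$. Put
\[
\rho_s=(\Pi h_s)e^{-U},\qquad W(s)=W_2(\rho_0,\rho_s),\qquad J(s)=H(h_0)-H(\Pi h_s).
\]
Collisions do not change $\Pi h$. So $\partial_s\rho+\nabla\cdot(\rho u)=0$, where $u$ is the conditional mean velocity. A law with mean $u$ has entropy at least $|u|^2/2$ relative to $\M$, and hence
\[
\int|u|^2\rho_s\dd x\le2\big(H(h_s)-H(\Pi h_s)\big)\le2J(s)\le2H(h_0).
\]
It follows that $\rho_s$ has finite second moment and that $W(s)\le\int_0^s\sqrt{2J(r)}\dd r$ \cite[Chapter 8]{AGS}.

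On the other hand, the HWI inequality between two measures (\cite{OV}, \cite[Theorem 9.17]{V03}) states that $J(s)\le W(s)\sqrt{I(h_0)}+\frac K2W(s)^2$. As $\beta^2\ge K$, this gives
\[
\sqrt{2J(s)}\le y(s):=\beta^{-1}\sqrt{I(h_0)}+\beta W(s).
\]
Thus $y(s)\le y(0)+\beta\int_0^sy(r)\dd r$, and Gr\"onwall's inequality gives $y(t)\le\beta^{-1}e^{\beta t}\sqrt{I(h_0)}$. By hypothesis $J(t)\ge(1-\eta)H(h_0)$. Therefore
\[
2(1-\eta)H(h_0)\le\beta^{-2}e^{2\beta t}I(h_0).
\]
This is the logarithmic Sobolev inequality for $\phi\in C_c^\infty$, and it extends to $\phi\in H^1(\nu)$ by density.
\end{proof}

\appendix
\section{}
We give the approximation argument used in Section \ref{sec:general}, followed by the two counterexamples announced in the introduction.

\begin{lemma}\label{lem:density}
Consider a probability measure with smooth positive density on a Euclidean space. If an averaging operator $P$ satisfies $H(Ph)\le\eta H(h)$ for all regular densities, then it does so for all densities.
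\end{lemma}
\begin{proof}
Let $H(h)<\infty$. The functions $\min\{h,n\}\mathbf 1_{|z|\le n}$ converge to $h$ in $L^1$. Their entropies converge to $H(h)$, because $\Phi_1(y)\le1+\Phi_1(h)$ for $0\le y\le h$. We mollify each of them, add a small constant and normalise. By bounded convergence and a diagonal argument, this gives regular densities $h_n\to h$ in $L^1$ with $H(h_n)\to H(h)$. Then $Ph_n\to Ph$ in $L^1$, and Fatou's lemma gives $H(Ph)\le\liminf H(Ph_n)\le\eta H(h)$.
\end{proof}

\begin{lemma}
There is a smooth potential on $\R$ for which $\nu$ satisfies a logarithmic Sobolev inequality, but solutions of \eqref{eq:general} have $\sup_{h_0}H(h_t)/H(h_0)=1$ for every $t$.
\end{lemma}
\begin{proof}
Let $U=x^2/2+V+\mathrm{const}$, where $V\ge0$ is smooth and $V(n)=n^2$ for integers $n\ge1$. We take $V$ supported in the intervals $|x-n|\le1/4$, with spikes so thin that $\int(e^V-1)e^{x^2/2}\dd x\le1$. By the criterion of Bobkov and G\"otze \cite{BG}, a logarithmic Sobolev inequality holds if
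\[
\nu([x,\infty))\,\log\frac1{\nu([x,\infty))}\,\int_0^xe^{U(y)}\dd y
\]
is bounded as $x\to\infty$, and likewise at $-\infty$. Here the tail of $\nu$ is $O(x^{-1}e^{-x^2/2})$ and the integral is $O(x^{-1}e^{x^2/2})$, so the criterion holds.

Let $B_n=\{x>n\}$ and $h_0=\mathbf 1_{B_n}/\mu(B_n)$. Then $0\le h_s\le1/\mu(B_n)$ for all $s$, and $\mu(B_n)\ge ce^{-(n+1)^2/2}$. The flux of mass through $x=n$ is therefore at most $e^{-U(n)}/\mu(B_n)\le Ce^{-n^2+n}$. So $\int_{B_n}h_t\dd\mu\to1$ as $n\to\infty$. Since $H(h_0)=\log(1/\mu(B_n))\to\infty$, inequality \eqref{eq:set} gives $H(h_t)/H(h_0)\to1$.
\end{proof}

\begin{lemma}
Let $\nu$ be the standard Gaussian on $\R^d$. Replace the right side of \eqref{eq:general} by the hard sphere operator $\iint|v-v_*|\big(h(v')-h(v)\big)\M(v_*)\dd\omega\dd v_*$. Then $\sup_{h_0}H(h_t)/H(h_0)=1$ for every $t$.
\end{lemma}
\begin{proof}
Let $(X_t,V_t)$ be the associated jump process. Since $\int|v'|^2\dd\omega=(|v|^2+|v_*|^2)/2$, its generator applied to $|x|^2+|v|^2$ equals
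\[
\frac12\int|v-v_*|\big(|v_*|^2-|v|^2\big)\M(v_*)\dd v_*\le C-c|v|^3 .
\]
In particular the process does not explode. Start it from $\mu$ translated in $x$ by a vector of length $R$, so that $H(h_0)=R^2/2$. Dynkin's formula gives $c\int_0^t\E|V_s|^3\dd s\le R^2+2d+Ct$. By H\"older's inequality, $|\E X_t|\ge R-O(R^{2/3})$ for fixed $t$. Since $H(h_t)\ge|\E X_t|^2/2$, the ratio tends to one as $R\to\infty$.
\end{proof}

\end{document}
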